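\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathscr C}
\newcommand{\Nk}{\mathscr N}
\newcommand{\YMH}{\mathcal{YMH}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
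\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{Energy identity and necks of Yang--Mills--Higgs fields\\ with degenerating holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Yang--Mills--Higgs fields of bounded energy, with compact structure group $G$, over Riemann surfaces degenerating to a nodal surface. When the holonomy around a node degenerates, Song's formula for the energy of the neck contains, besides the term known from harmonic maps, a term produced by the connection. We prove that this term always vanishes, for hyperbolic metrics as well as for metrics that are flat near the nodes. In the flat case we describe the neck with no assumption on the speed of degeneration. Its length obeys the formula for harmonic maps up to a bounded error, and a neck of finite length is a finite chain of geodesics with potential, on at most $\rank G+1$ scales. Finally, we show that the necks on a collar without bubbles are exactly the solutions of an explicit system of ordinary differential equations, up to exponentially small errors.
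\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definition and motivation}

Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra $\g$, and let $M$ be a closed symplectic manifold on which $G$ acts with moment map $\mu$. Fix an invariant compatible almost complex structure $J$, the associated metric, and a central element $c\in\g$. Let $A$ be a connection on a principal $G$-bundle $P$ over a closed oriented surface $(\Si,h)$, and let $\phi$ be a section of $P\times_GM$. Their \emph{Yang--Mills--Higgs (YMH) energy} is
\[
\YMH(A,\phi)=\int_\Si\big(|F_A|^2+|D_A\phi|^2+V(\phi)\big),\qquad V=|\mu-c|^2 .
\]
Its critical points are the \emph{YMH fields}. They include harmonic maps, Yang--Mills connections, and twisted holomorphic maps (symplectic vortices).

To compactify the space of YMH fields when the conformal structure varies, one has to understand the long necks that form at the nodes. For harmonic maps this was done by Parker \cite{P}, Chen and Tian \cite{CT}, Zhu \cite{Z}, and Chen, Li and Wang \cite{CLW}; see \cite{LR,DRS,LLZ} for later developments. The angular energy of a neck tends to zero, the neck becomes a geodesic, and one coefficient of the Hopf differential determines both its energy and its length. For twisted holomorphic maps with $G=S^1$, Mundet i Riera and Tian \cite{MT} showed that no energy is lost and that the neck becomes a chain of gradient lines of $\mu$.

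General YMH fields were treated by Song \cite{S}. He calls the connections \emph{degenerating} if the space of parallel sections over the shrinking circle grows in the limit. In the non-degenerating case he recovers the picture for harmonic maps. In the degenerating case his formula for the energy of the neck \cite[Theorem 1.5]{S} has the additional term
\begin{equation}\label{e:extra}
2\lim_{n\to\infty}\int_{\rm neck}|(A_n-A_\infty)u_n|^2 .
\end{equation}
He identifies the neck as a geodesic with potential when $T_n\sqrt{e_n}$ and $T_n|\xi_n|$, in the notation below, are bounded \cite[Theorem 6.9]{S}. The second bound makes \eqref{e:extra} zero for trivial reasons. Without it, neither the value of \eqref{e:extra} nor the shape of the whole neck was determined. The later work known to us concerns isolated singularities \cite{CS} or a fixed surface \cite{ALZ}. This paper settles both questions.

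\subsection{Main results}

Let $(\Si_n,h_n)$ converge to a nodal surface $(\Si,h,\mathbf z)$, smoothly on compact subsets of $\Si\setminus\mathbf z$. Each node has a collar
\[
\Cyl_n=[-T_n,T_n]\times S^1\subset\Si_n,\qquad h_n=\ld_n^2(dt^2+d\theta^2),\qquad T_n\to\infty .
\]
Put $d(t)=T_n-|t|$. Our collars reach the thick part of the surface: the two ends of $\Cyl_n$ converge, in the coordinates $(d,\theta)$, to the two punctured disks at the node, and the complement of the collars converges to a compact subset of $\Si\setminus\mathbf z$. We consider the conditions
\begin{align}
\ld_n&\le C(1+d)^{-1},\tag{H}\label{H}\\
\ld_n&\le Ce^{-\si d}\quad\text{for some }\si>0.\tag{F}\label{F}
\end{align}
Hyperbolic metrics satisfy \eqref{H}. The metrics of \cite{S}, which are flat near the nodes, satisfy the stronger condition \eqref{F}; the cylinders used there are the middle halves of our collars.

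Let $(A_n,\phi_n)$ be smooth YMH fields on $\Si_n$ with bounded energy. By \cite[Theorem 1.3]{S}, a subsequence converges on compact subsets of $\Si\setminus\mathbf z$ to a YMH field $(A_\infty,\phi_\infty)$, modulo gauge and finitely many harmonic spheres, with no loss of energy. On a collar we use the balanced temporal gauge \cite[Lemma 3.2]{S}. In it $\phi_n$ is a map $u_n:\Cyl_n\to M$ and $A_n=a_n\,d\theta$, where $a_n(0,\cdot)=\al_n$ is constant. We may take $\al_n$ in a fixed compact subset of the Lie algebra $\ft$ of a maximal torus, and assume $\al_n\to\al$. Set
\[
\xi_n=\al_n-\al,\qquad g=e^{2\pi\al},\qquad f_n=*F_{A_n},\qquad
e_n=\int_{\{0\}\times S^1}\big(|\p_tu_n|^2-|D_\theta u_n|^2\big)\,d\theta .
\]

Bubbles may form inside the collar. Lemma \ref{l:bubbles} gives points $-T_n=t_n^0<\dots<t_n^{l+1}=T_n$ such that, near each interior one, $u_n$ converges modulo harmonic spheres to a \emph{twisted bubble}. This is a solution of $D^*Dv=0$ on $\R\times S^1$ for the connection $\al\,d\theta$. Fix any $R_n\to\infty$ with $R_n=o(t_n^{j+1}-t_n^j)$ for all $j$ and $R_n(|\xi_n|+T_n^{-1/2})\to0$, and put
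\[
r(t)=\min_j|t-t_n^j|,\qquad \Nk_n=\{t\in[-T_n,T_n]:r(t)\ge R_n\}.
\]
The components of $\Nk_n$ are the \emph{necks}.

\begin{thm}[Energy identity]\label{t:energy}
Assume \eqref{H}. Along a subsequence the following hold.
\begin{enumerate}
\item At each node,
\[
\lim_{n\to\infty}\int_{\Nk_n\times S^1}\big(|D_\theta u_n|^2+|(a_n-\al)u_n|^2+\ld_n^2|f_n|^2\big)\,dt\,d\theta=0 .
\]
In particular \eqref{e:extra} vanishes. For any intervals $W_n\subset\Nk_n$, the YMH energy on $W_n\times S^1$ is $|W_n|\,e_n+o(1)$.
\item If $E_{\rm bub}$ is the total energy of the harmonic spheres and twisted bubbles, then
\[
\lim_{n\to\infty}\YMH(A_n,\phi_n)=\YMH(A_\infty,\phi_\infty)+E_{\rm bub}+\sum_{\rm nodes}2\lim_{n\to\infty}T_ne_n .
\]
\end{enumerate}
\end{thm}

Although the degeneration of the holonomy costs no energy, it does change the shape of the neck. Write $\eta x$ for the infinitesimal action of $\eta\in\g$ at $x\in M$, put $U_\eta(x)=\frac12|\eta x|^2$, and let $M^g$ be the fixed point set of $g$.

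\begin{defn}\label{d:chain}
Given $\be_1,\dots,\be_{m+1}\in\ft$ and $\mathsf e\in\R$, let $N_0=M^g$ and $N_k=\{x\in N_{k-1}:\be_kx=0\}$. An \emph{arc of level $k$} is a nonconstant curve $y(s)$ of finite length in $N_{k-1}$ such that
\[
\nabla_sy'=\nabla U_{\be_k}(y),\qquad y'\perp\ft\, y,\qquad
|y'|^2-|\be_ky|^2=\begin{cases}0,&1\le k\le m,\\ \mathsf e,&k=m+1.\end{cases}
\]
It is defined on a closed interval, which may be unbounded only if $k\le m$; an infinite end then converges to a point of $N_k$. A \emph{chain} is a point, or a finite sequence of arcs each ending where the next begins, subject to one rule: if an arc reaches a junction at a finite value of $s$, then the arc on the other side has strictly smaller level.
\end{defn}

We say that curves \emph{converge to a chain} if they converge to it uniformly after monotone reparametrization and their lengths converge to its length.

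\begin{thm}[Geometry of the neck]\label{t:neck}
Assume \eqref{F}. Along a subsequence the following hold at each node.
\begin{enumerate}
\item We have $T_n^2e_n\ge-C$ and, for every $\theta$,
\[
\Big|\int_{\Nk_n}|\p_tu_n(t,\theta)|\,dt-\frac{2}{\sqrt{2\pi}}\,T_n\sqrt{\max(e_n,0)}\Big|\le C .
\]
\item Let $\rho=1/T_n$ if $T_n^2e_n$ is bounded, and $\rho=\sqrt{|e_n|/2\pi}$ otherwise. Let $\mathsf e=\lim e_n/(2\pi\rho^2)$. There are an integer $0\le m\le\rank G$, scales $1\gg\rho_1\gg\dots\gg\rho_{m+1}=\rho$ depending on $n$, and $\be_1,\dots,\be_{m+1}\in\ft$ with $\xi_n/\rho_k\to\be_k$ as vector fields on $N_{k-1}$, with the following property. For any intervals $W_n\subset\Nk_n$ with $\rho|W_n|$ bounded, a subsequence of the curves $e^{\theta\al}u_n(\cdot,\theta)|_{W_n}$ converges to a chain independent of $\theta$. In particular, if $T_n^2e_n$ is bounded, each whole neck converges to a chain.
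\item If $T_n^2e_n\to\infty$, there are $t_n\in\Nk_n$ such that $e^{\theta\al}u_n(t_n+s/\rho,\theta)$ converges locally uniformly to a unit speed geodesic $y:\R\to N_{m+1}$.
\end{enumerate}
\end{thm}

In the non-degenerating case $\xi_n$ vanishes on $M^g$, so a chain is a single geodesic or a point, as in \cite{S}.

Our last theorem identifies the necks that occur. Let $\fh=\{\eta\in\g:\Ad_g\eta=\eta\}$, and define $x^*v\in\g$ by $\ip{x^*v,\eta}=\ip{v,\eta x}$. For $\xi\in\fh$, consider the following system for a curve $(\ga,\Phi)$ in $M^g\times\fh$:
\begin{equation}\label{e:model}
\nabla_t\ga'=\nabla U_\xi(\ga),\qquad \Phi'=\ga^*(\xi\ga),\qquad \ga^*\ga'+[\xi,\Phi]=0 .
\end{equation}
A sequence of solutions $(\ga_n,\Phi_n)$ on $[-T_n,T_n]$ is \emph{admissible} if its parameters $\xi$ tend to $0$, and both $\int(|\ga_n'|^2+|\xi\ga_n|^2)\,dt$ and $\Phi_n(\pm T_n)$ are bounded.

\begin{thm}[Realization]\label{t:model}
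Assume \eqref{F}.
\begin{enumerate}
\item If no bubble forms inside the collar, that is $l=0$, there are an admissible sequence and $\si'>0$ such that
\begin{equation}\label{e:shadow}
|u_n(t,\theta)-e^{-\theta\al}\ga_n(t)|\le Ce^{-\si'd(t)} .
\end{equation}
\item Conversely, let $\ld_n$ be independent of $\theta$. For every $\al\in\ft$ and every admissible sequence, there are YMH fields on $\Cyl_n$, with bounded energy and no bubbles, which satisfy \eqref{e:shadow} in a temporal gauge.
\end{enumerate}
\end{thm}

It follows that $m=\rank G$ is attained, that a chain can have arbitrarily many arcs of each level $k\le m$, and that the bounded error in Theorem \ref{t:neck}(1) need not tend to zero (Example \ref{x:levels}).

\subsection{Perspectives}

We record two cases in which no energy is lost at all.

\begin{cor}[Twisted holomorphic maps]\label{c:vortex}
Let $(A_n,\phi_n)$ be twisted holomorphic maps. Under \eqref{H} the necks carry no energy. Under \eqref{F} each neck converges to a chain whose arcs of level $k$ are gradient lines of $\ip{\mu,\be_k}$.
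\end{cor}

Under \eqref{F} this was known for $G=S^1$ \cite{MT}, and for general $G$ when the connections are non-degenerating or $T_n|\xi_n|$ is bounded \cite[Section 6.5]{S}.

\begin{cor}[Bounded index]\label{c:index}
Assume \eqref{F}, and let $M$ be K\"ahler with positive holomorphic sectional curvature. If the Morse index of $\phi_n$ for $\YMH(A_n,\cdot)$ is bounded, then the necks have bounded length and carry no energy.
\end{cor}

The idea of excluding long necks by an index bound is due to Li, Liu and Wang \cite{LLW}, who treated harmonic maps into targets of positive Ricci curvature.

Several of our tools are standard. We split $u_n$ into a slow part and a remainder as in \cite{MT}, test the equation against the remainder as in \cite{SU}, use convexity in $t$ as in \cite{P,S}, and use the almost conserved quantity of \cite{Z,S}. The new point is the role of the Yang--Mills equation. In \cite{S} it serves to show that $A_n$ is almost flat. We use it as a balance law: the twisting of $u_n$ along the neck makes the curvature drift, with a definite sign, while the curvature at the two ends of the collar is bounded. This is expressed by \eqref{e:balance} and Lemma \ref{l:flux}. The argument needs the whole collar, and its conclusion is false for fields given only on the middle half (Example \ref{x:local}).

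Two matters are left open. We do not describe the shape of the neck for hyperbolic metrics, where Theorem \ref{t:neck}(2) fails (Example \ref{x:hyp}). Also, the fields of Theorem \ref{t:model}(2) live on collars, and we do not claim that they extend to closed surfaces. The proofs of Theorems \ref{t:energy}(1) and \ref{t:neck} use only the collar, so they apply to these fields.

Section \ref{s:prelim} fixes notation. Sections \ref{s:connection} and \ref{s:section} contain the estimates for the connection and for the section. Theorems \ref{t:energy} and \ref{t:neck} and the corollaries are proved in Section \ref{s:near}. Theorem \ref{t:model} and the examples are in Section \ref{s:real}.

\section{Preliminaries}\label{s:prelim}

We work on one collar, assume \eqref{H} throughout, take $n$ large, and usually omit the index $n$. The positive constants $C,\si,\ka$ do not depend on $n$; from line to line $C$ may increase and $\si,\ka$ may decrease. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2$ product and norm on $\{t\}\times S^1$, and $\norm\cdot_\infty$ for the supremum there. The symbol $o_R$ denotes a quantity with $\lim_{R\to\infty}\limsup_{n\to\infty}|o_R|=0$.

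\subsection{The equations on the collar}

By \cite{MS} we may assume that $M$ is isometrically and equivariantly embedded in an orthogonal representation $\R^K$ of $G$. Thus $\g$ acts by skew-symmetric matrices. Using the tangential projection, the nearest point projection and an invariant cutoff, we extend the second fundamental form to a smooth, compactly supported, equivariant family of symmetric bilinear maps $\Ga_x:\R^K\times\R^K\to\R^K$, $x\in\R^K$. In the same way $J$ extends to an equivariant family of matrices $J(x)$.

With $D_\theta=\p_\theta+a$ and $F_A=\ld^2f\,dt\wedge d\theta$, the energy on the collar is
\[
\int\big(|u_t|^2+|D_\theta u|^2+\ld^2|f|^2+\ld^2V(u)\big)\,dt\,d\theta .
\]
Writing $\Ga_u(Du,Du)=\Ga_u(u_t,u_t)+\Ga_u(D_\theta u,D_\theta u)$, the field equations are
\begin{gather}
u_{tt}+D_\theta^2u=\Ga_u(Du,Du)+\tfrac12\ld^2\nabla V(u),\label{e:u}\\
a_t=\ld^2f,\qquad f_t=u^*D_\theta u,\qquad D_\theta f=-u^*u_t .\label{e:a}
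\end{gather}

\subsection{Poincar\'e inequality for the limit connection}

Let $E\subset\R^K$ be the fixed subspace of $g$. Let $\Pi$ be the orthogonal projection of $L^2(S^1,\R^K)$ onto $\ker(\p_\theta+\al)=\{e^{-\theta\al}x:x\in E\}$. We write
\[
\bar u=\Pi u=e^{-\theta\al}\ga(t),\qquad w=u-\bar u,\qquad b=a-\al_n,\qquad \p_n=\p_\theta+\al_n .
\]
Since $\xi$ commutes with $\al$, the operator $\p_n$ commutes with $\Pi$. Hence
\begin{equation}\label{e:split}
D_\theta u=\xi\bar u+\p_nw+bu,\qquad (\xi\bar u,\p_nw)=0 .
\end{equation}
On $\ker\Pi$ the operator $\p_\theta+\al$ has a bounded inverse, and $\xi\to0$, so $\norm w\le C\norm{\p_nw}$. Together with $\big|\p_\theta|w|\big|\le|\p_nw|$ this gives
\begin{equation}\label{e:poincare}
\norm w_\infty\le C\norm{\p_nw},\qquad \norm{\p_nw}+\norm{(a-\al)u}\le C\big(\norm{D_\theta u}+\norm b\big).
\end{equation}
Testing \eqref{e:u} against $w$ gives
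\begin{equation}\label{e:test}
\tfrac12(\norm w^2)''=(u_t,w)'=\norm{w_t}^2+(D_\theta u,D_\theta w)+\big(\Ga_u(Du,Du)+\tfrac12\ld^2\nabla V,w\big).
\end{equation}

\section{Estimate of the connection on the collar}\label{s:connection}

\begin{lem}\label{l:conn}
We have $\norm f\le C(1+d)^{1/2}$ and $\norm b\le C(1+d)^{-1/2}$. For every $R\ge0$,
\begin{equation}\label{e:hardy}
\int_{d\ge R}\norm b^2\,dt\le C\int_{d\ge R}\norm{\ld f}^2\,dt .
\end{equation}
Under \eqref{F}, moreover, $\norm b\le Ce^{-\si d}$.
\end{lem}

\begin{proof}
By \eqref{e:a}, for $t'<t$,
\begin{equation}\label{e:fgrowth}
\norm{f(t)-f(t')}\le C(t-t')^{1/2}\Big(\int_{t'}^t\norm{D_\theta u}^2\Big)^{1/2}.
\end{equation}
Since $\ld$ is bounded below on $\{d\le1\}$, each end of the collar contains a circle with $d\le1$ and $\norm f\le C$. This gives the bound for $f$. The pointwise bounds for $\norm b$ follow from $b(t)=\int_0^t\ld^2f$. Hardy's inequality, applied on each half of the collar, gives $\int_{d\ge R}\norm b^2\le4\int_{d\ge R}d^2\norm{\ld^2f}^2$. Since $\ld\,d\le C$, this proves \eqref{e:hardy}.
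\end{proof}

\section{Estimate of the section on the collar}\label{s:section}

\subsection{Energy concentration}

The following decomposition is that of \cite[Section 6.2]{S}. We check that \eqref{H} suffices for it.

\begin{lem}\label{l:bubbles}
Along a subsequence there are $-T_n=t_n^0<\dots<t_n^{l+1}=T_n$, with $t_n^{j+1}-t_n^j\to\infty$, such that:
\begin{enumerate}
\item $\sup_{r\ge R}|Du|=o_R$, and for some $R_0$ the second derivatives $D^2u$ are bounded in $L^2([t-1,t+1]\times S^1)$ whenever $r(t)\ge R_0$;
\item for $1\le j\le l$, the fields translated by $t_n^j$ converge on compact sets to a twisted bubble, possibly of zero energy, modulo gauge and finitely many harmonic spheres, with no loss of $\int|Du|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the flat metric on the cylinder. As $|Df|\le C|Du|$, Lemma \ref{l:conn} and the Kato and Sobolev inequalities give $\norm{F_A}_{L^4}\le C(1+d)^{-3/2}$ on unit disks. For large $d$, Uhlenbeck's theorem \cite{U} gives a gauge on each such disk in which $A$ is coclosed and $\norm A_{W^{1,4}}\le C(1+d)^{-3/2}$. In this gauge the tension field of $u$ is $O(|A||\nabla u|+|A|^2+\ld^2)$, so its $L^2$ norm is at most $C(1+d)^{-3/2}$.

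By \cite{DT}, maps with bounded energy and $L^2$-bounded tension fields subconverge modulo finitely many harmonic spheres with no loss of energy, and satisfy an interior $W^{2,2}$ bound where their energy is below some $\ep_0$. The equation improves the latter to a $W^{2,4}$ bound. Hence (2) holds, along a subsequence, for translation by any $t_n$ with $d(t_n)\to\infty$. The limit connection is flat, and it has the holonomy of $\al\,d\theta$ because $\norm{a(t_n)-\al}\to0$.

Start with the two points $\pm T_n$. If $\sup_{r\ge R}|Du|\ne o_R$, there are, along a subsequence, points $t_n$ with $r(t_n)\to\infty$ at which $\norm{Du}_\infty$ is bounded away from zero. Add $t_n$ to the list. Either energy $\ep_0$ concentrates near $t_n$, or the translates converge in $C^1_{\rm loc}$ to a twisted bubble of positive energy. That energy is at least a constant $\ep(\al)>0$, by the gap theorem \cite[Theorem 6.1]{S}. So the process stops, and (1) follows.
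\end{proof}

\subsection{Estimate of radial energy}

Let $e(t)=\norm{u_t}^2-\norm{D_\theta u}^2$, so that $e_n=e(0)$.

\begin{lem}\label{l:radial}
We have $|e_n|\le C/T_n$ and
\[
\int_{d\ge R}|e(t)-e_n|\,dt\le C\Big(\frac1{1+R}+\int_{d\ge R}\norm{\ld f}^2\,dt\Big)^{1/2}.
\]
Under \eqref{F}, moreover, $|e(t)-e_n|\le Ce^{-\si d}$.
\end{lem}

\begin{proof}
From $\p_tD_\theta u=D_\theta u_t+\ld^2fu$ and \eqref{e:u} we get
\[
e'=(u_t,\ld^2\nabla V)-2(D_\theta u,\ld^2fu),\qquad\text{so}\qquad |e'|\le C\big(\norm{\ld^2}+\norm{\ld^2f}\big)\norm{Du}.
\]
Now $\int_{d\ge R}|e-e_n|\le\int_{d\ge R}d\,|e'|$, and the integral bound follows from \eqref{H} and the Cauchy--Schwarz inequality. With $R=0$ it gives $2T_n|e_n|\le\int|e|+C\le C$. The last assertion follows by integrating $e'$ from $0$ to $t$.
\end{proof}

\subsection{Reduced equation}

Put $\ep=\ep(t)=e^{-\si r(t)}$. For $\eta\in\fh$ let $\tilde\eta=\Ad(e^{-\theta\al})\eta$, which is periodic in $\theta$. Define the averaged curvature $\Phi(t)\in\fh$ by $2\pi\ip{\Phi,\eta}=(f,\tilde\eta)$. The next lemma says that $(\ga,\Phi)$ solves \eqref{e:model} up to $O(\ep)$.

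\begin{lem}\label{l:reduce}
Assume \eqref{F}. If $R_0$ is large, then on $\{r\ge R_0\}$
\begin{gather}
\norm w_\infty+\norm{w_t}+\norm{\p_nw}+\int_{t-1}^{t+1}\norm{w_t}_\infty+\dist(\ga,M^g)=O(\ep),\label{e:w}\\
\ga''+\xi^2\ga=\Ga_\ga(\ga',\ga')+\Ga_\ga(\xi\ga,\xi\ga)+O(\ep),\label{e:ode}\\
|\ga'|^2-|\xi\ga|^2=e_n/2\pi+O(\ep),\label{e:cons}\\
\Phi'=\ga^*(\xi\ga)+O(\ep),\qquad \ga^*\ga'+[\xi,\Phi]=O(\ep).\label{e:Phi}
\end{gather}
\end{lem}

\begin{proof}
Given a small $\de>0$, take $R_0$ so large that $|Du|+|\xi|\le\de$ on $\{r\ge R_0-3\}$. By equivariance,
\[
\bar\Ga:=\Ga_{\bar u}(\bar u_t,\bar u_t)+\Ga_{\bar u}(\xi\bar u,\xi\bar u)=e^{-\theta\al}\big(\Ga_\ga(\ga',\ga')+\Ga_\ga(\xi\ga,\xi\ga)\big)
\]
lies in the image of $\Pi$, so $(\bar\Ga,w)=0$. By \eqref{e:split},
\begin{equation}\label{e:Gamma}
|\Ga_u(Du,Du)-\bar\Ga|\le C\de\big(|w|+|w_t|+|\p_nw|+|b|\big),
\end{equation}
and $(D_\theta u,D_\theta w)=\norm{\p_nw}^2+O(\norm b)$. For small $\de$, \eqref{e:test} and \eqref{e:poincare} therefore give
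\[
(\norm w^2)''\ge\norm{w_t}^2+\norm{\p_nw}^2-C\ep\ge4\si^2\norm w^2-C\ep .
\]
Comparison with a multiple of $e^{-\si(t-t_n^j)}+e^{-\si(t_n^{j+1}-t)}$ shows that $\norm w^2\le C\ep$. Integrating the first inequality against a cutoff function then gives
\[
\int_{t-1}^{t+1}\big(\norm{w_t}^2+\norm{\p_nw}^2\big)\le C\ep .
\]
By Lemma \ref{l:bubbles}, $w_{tt}=(1-\Pi)u_{tt}$ and $\p_nw_t=(1-\Pi)(D_\theta u_t-bu_t)$ are bounded in $L^2$ on unit cylinders. Apply the one-dimensional inequality $\sup|v|^2\le C\norm v_{L^2}\norm v_{W^{1,2}}$ in $t$ to $\norm{w_t}$ and $\norm{\p_nw}$, and in $\theta$ to $w_t$. After decreasing $\si$, this bounds the first four terms of \eqref{e:w}. Moreover $|\ga(t)-u(t,0)|\le\norm w_\infty$. So the point of $M$ nearest to $\ga$ is unique, hence fixed by $g$, and \eqref{e:w} follows.

We have $\Pi D_\theta^2u=\xi\,\Pi D_\theta u+\Pi(bD_\theta u)=\xi^2\bar u+O(\norm b)$. Applying $\Pi$ to \eqref{e:u} and using \eqref{e:Gamma} gives \eqref{e:ode}. Lemma \ref{l:radial} and \eqref{e:split} give \eqref{e:cons}. Finally, for $\eta\in\fh$, \eqref{e:a} gives
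\[
(f,\tilde\eta)'=(D_\theta u,\tilde\eta u),\qquad (u_t,\tilde\eta u)=(f,D_\theta\tilde\eta)=(f,[\xi+b,\tilde\eta]).
\]
Since $\norm f\norm b=O(\ep)$, and $x^*v\in\fh$ for $x,v\in E$, these identities yield \eqref{e:Phi}.
\end{proof}

\section{Convergence near nodes}\label{s:near}

\subsection{Energy identity}

\begin{proof}[Proof of Theorem \ref{t:energy}]
The Yang--Mills equation \eqref{e:a} gives
\begin{equation}\label{e:balance}
(f,a-\al)'=\norm{\ld f}^2+\big(D_\theta u,(a-\al)u\big).
\end{equation}
On the other hand $D_\theta\bar u=(a-\al)\bar u$, so the second term on the right of \eqref{e:test} is
\[
(D_\theta u,D_\theta w)=\norm{D_\theta u}^2-\big(D_\theta u,(a-\al)u\big)+\big(D_\theta u,(a-\al)w\big).
\]
Fix a large $R$. Integrate \eqref{e:test} over $\{r\ge R\}$, integrate \eqref{e:balance} over $\{d\ge R\}$, and add. The terms $(D_\theta u,(a-\al)u)$ cancel, except on the intervals $|t-t_n^j|<R$ with $1\le j\le l$. There $\norm{a-\al}\to0$ uniformly, so these intervals contribute $o(1)$. We obtain
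\begin{align*}
\int_{r\ge R}\norm{D_\theta u}^2+\int_{d\ge R}\norm{\ld f}^2
\le{}&\sum_{d=R}\norm f\norm{a-\al}+\sum_{r=R}\norm{u_t}\norm w+o(1)\\
&+C\int_{r\ge R}\norm w_\infty\big(\norm{Du}^2+\norm{\ld^2}+\norm{a-\al}\norm{D_\theta u}\big).
\end{align*}
On $\{r\ge R\}$, both $\norm w_\infty$ and $\norm{a-\al}$ are uniformly $o_R$, by \eqref{e:poincare} and Lemmas \ref{l:conn} and \ref{l:bubbles}. Also $\int\norm w_\infty\norm{D_\theta u}\le C$ by \eqref{e:poincare} and \eqref{e:hardy}. So the second sum and the last integral are $o_R$.

For the first sum, Lemma \ref{l:conn} gives $\limsup_n\norm{a-\al}\le CR^{-1/2}$ at $d=R$. Let $R'<R$ be large, and let $\omega(R')$ be the energy of $\phi_\infty$ on the two punctured disks $\{d\ge R'\}$. No energy concentrates on $\{R'\le d\le R\}$. Hence \eqref{e:fgrowth} gives, at $d=R$,
\[
\limsup_{n\to\infty}\norm f\le C(1+R')^{1/2}+CR^{1/2}\omega(R')^{1/2}.
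\]
Letting $R\to\infty$ and then $R'\to\infty$ shows that the first sum is $o_R$ too. Thus
\begin{equation}\label{e:angular}
\int_{r\ge R}\norm{D_\theta u}^2+\int_{d\ge R}\norm{\ld f}^2=o_R .
\end{equation}
By \eqref{e:poincare} and \eqref{e:hardy}, also $\int_{r\ge R}\norm{(a-\al)u}^2=o_R$. Since $\norm{Du}^2=e(t)+2\norm{D_\theta u}^2$, Lemma \ref{l:radial} gives
\[
\int_{r\ge R}\big|\norm{Du}^2-e_n\big|\,dt=o_R .
\]
The potential energy on $\{d\ge R\}$ is $O(1/R)$. As $\Nk_n\subset\{r\ge R\}$ for large $n$, part (1) follows.

The set $\{r\ge R\}$ has measure $2T_n-O(R)$, so it carries the energy $2T_ne_n+o_R$. By Lemma \ref{l:bubbles}(2), \eqref{e:angular} and the convergence away from the nodes, the rest of $\Si_n$ carries $\YMH(A_\infty,\phi_\infty)+E_{\rm bub}+o_R$. This proves (2).
\end{proof}

\subsection{A bound for the total twisting}

From now until the end of Section \ref{s:chain} we assume \eqref{F}. The maximal torus acts on $E$. So there is an orthogonal decomposition $E=\bigoplus_\chi E_\chi$, indexed by finitely many real linear forms $\chi$ on $\ft$ (the weights), such that
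\[
\ip{\eta x,\eta'x}=\sum_\chi\chi(\eta)\chi(\eta')|x_\chi|^2\qquad(\eta,\eta'\in\ft,\ x\in E).
\]
The energy bound controls $\int\sum\chi(\xi)^2|\ga_\chi|^2$. The Yang--Mills equation lowers the exponent of $\chi(\xi)$ from $2$ to $1$.

\begin{lem}\label{l:flux}
Along a subsequence, $\displaystyle\int_{r\ge R_0}\sum_\chi|\chi(\xi_n)|\,|\ga_\chi|^2\,dt\le C$.
\end{lem}

\begin{proof}
Pass to a subsequence along which each $\chi(\xi_n)$ is always positive, always negative or always zero. Let $\eta$ be the first term of this subsequence of $(\xi_n)$. Then
\[
\ip{\xi_nx,\eta x}\ge C^{-1}\sum_\chi|\chi(\xi_n)||x_\chi|^2 .
\]
By \eqref{e:Phi}, $\ip{\Phi,\eta}'=\ip{\xi_n\ga,\eta\ga}+O(\ep)$ on $\{r\ge R_0\}$. The function $\ip{\Phi,\eta}$ is bounded at $\pm T_n$ by Lemma \ref{l:conn}, and it changes by at most $C$ across $\{r\le R_0\}$ by \eqref{e:fgrowth}. Integrating over $\{r\ge R_0\}$ proves the lemma.
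\end{proof}

\subsection{The scales of the neck}

Assume that $T_n^2e_n$ converges in $[-\infty,\infty]$, and define $\rho$ as in Theorem \ref{t:neck}(2). Then $\rho\to0$ and $|e_n|\le C\rho^2$. Assume also that all ratios among $\rho$ and the nonzero numbers $|\chi(\xi)|$ converge in $[0,\infty]$. The weights with $|\chi(\xi)|\gg\rho$ then fall into classes $1,\dots,m$. On class $k$ the numbers $|\chi(\xi)|$ are comparable to a scale $\rho_k$, and
\[
\rho_0:=1\gg\rho_1\gg\dots\gg\rho_m\gg\rho_{m+1}:=\rho .
\]
Let $P_k$ be the projection of $E$ onto the weight spaces of classes $1,\dots,k$, with $P_0=0$, and let $E_k=\ker P_k$. For $1\le k\le m+1$ the restriction of $\xi/\rho_k$ to $E_{k-1}$ is bounded. Along a subsequence it converges to the restriction of some $\be_k\in\ft$.

For $k\le m$ we have $E_k=\{x\in E_{k-1}:\be_kx=0\}\ne E_{k-1}$, and so $N_k=M\cap E_k$. Since $\be_1,\dots,\be_{k-1}$ vanish on $E_{k-1}$ and $\be_k$ does not, $\be_1,\dots,\be_m$ are linearly independent. Hence $m\le\rank G$.

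Put $H_k=|\xi P_k\ga|+C\ep^{1/2}$, with a large constant $C$. By \eqref{e:cons}, for $0\le k\le m$,
\begin{equation}\label{e:speed}
|\ga'|\le H_k+C\rho_{k+1},\qquad H_k\le C\ep^{1/2}+C\sum_{j=1}^k\rho_j|P_j\ga| .
\end{equation}

\begin{lem}\label{l:decay}
Let $I$ be a neck. There are $\de,\ka>0$ and sets $\p I=S_0\subset S_1\subset\dots\subset S_m\subset I$ of bounded cardinality such that, for $1\le k\le m$ and with $\tau_k(t)=\dist(t,S_k)$,
\[
|P_k\ga|\ge\de\ \text{ on }S_k\setminus\p I,\qquad |P_k\ga|\le Ce^{-\ka\rho_k\tau_k}\ \text{ on }I .
\]
In particular $\int_IH_k\le C$ for $0\le k\le m$.
\end{lem}

\begin{proof}
Suppose that $S_0,\dots,S_{k-1}$ have been constructed, so that $\int_IH_{k-1}\le C$. Write $P=P_k$ and $Y=|P\ga|^2$.

\emph{Step 1. Convexity near $N_k$.} The space $E_k$ is the fixed subspace of a subgroup of $G$, so $\Ga_x(v,v)\in E_k$ when $x,v\in E_k$. Hence, for all $x,v\in E$,
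\[
|P\Ga_x(v,v)|\le C\big(|Px||v|^2+|Pv||v|\big).
\]
By \eqref{e:ode} and Young's inequality,
\begin{align*}
Y''&=2|P\ga'|^2+2|\xi P\ga|^2+2\ip{P\ga,\Ga_\ga(\ga',\ga')+\Ga_\ga(\xi\ga,\xi\ga)}+O(\ep)\\
&\ge|\xi P\ga|^2-CY\big(|\ga'|^2+|\xi\ga|^2\big)-C\ep .
\end{align*}
Here $|\ga'|^2+|\xi\ga|^2\le2|\xi P\ga|^2+C\rho_{k+1}^2+C\ep$ by \eqref{e:cons}, and $|\xi P\ga|^2\ge C^{-1}\rho_k^2Y$. So there are small $\de,\ka>0$ such that
\begin{equation}\label{e:convex}
Y''\ge4\ka^2\rho_k^2Y-C\ep\qquad\text{wherever }Y\le\de^2 .
\end{equation}

\emph{Step 2. The number of excursions is bounded.} Let $S$ be a maximal $1/\rho_k$-separated subset of $\{t\in I:|P\ga|\ge\de\}$. Suppose $S$ has at least two points. For small $\de'>0$, the points of $S$ are then endpoints of disjoint subintervals of $I$ of length $\de'/\rho_k$. Since $|\ga'|\le H_{k-1}+C\rho_k$, we can fix $\de'$ so that on each of these intervals either $\int H_{k-1}\ge\de/4$, or $|P\ga|\ge\de/2$ throughout. The first case occurs a bounded number of times. So does the second, because $\rho_k\int_I|P\ga|^2\le C$ by Lemma \ref{l:flux}. Hence $S_k:=S_{k-1}\cup S$ has bounded cardinality.

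\emph{Step 3. Decay.} On a component $[p,q]$ of $\{\tau_k\ge1/\rho_k\}$ we have $Y\le\de^2$, by the maximality of $S$. Let
\[
B(t)=\psi(t-p)+\psi(q-t),\qquad \psi(x)=2e^{-2\ka\rho_kx}-e^{-\si x}.
\]
For large $n$ we have $B\ge1$ at $p$ and $q$, and
\[
B''-4\ka^2\rho_k^2B=-(\si^2-4\ka^2\rho_k^2)\big(e^{-\si(t-p)}+e^{-\si(q-t)}\big)\le-\tfrac12\si^2e^{\si R_n}\ep .
\]
By \eqref{e:convex} and the maximum principle, $Y\le B$ on $[p,q]$. This is the required bound there. Where $\tau_k<1/\rho_k$ the bound is trivial.
\end{proof}

\subsection{Length of the neck}

By \eqref{e:w}, the curves $e^{\theta\al}u(\cdot,\theta)$ and $\ga$ differ on $\Nk_n$ by $o(1)$, both uniformly and in length. So it suffices to prove Theorem \ref{t:neck} for $\ga$.

\begin{proof}[Proof of Theorem \ref{t:neck}(1)]
If $T_n^2e_n$ is bounded, then $|\ga'|\le H_m+C/T_n$, and the length is bounded by Lemma \ref{l:decay}.

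Otherwise $\rho=\sqrt{|e_n|/2\pi}$ and $\rho|\Nk_n|=2\rho T_n+o(1)\to\infty$. Let $z=|\xi(1-P_m)\ga|$. The weights occurring in $z$ satisfy $|\chi(\xi)|\le C\rho$, so Lemma \ref{l:flux} gives
\begin{equation}\label{e:z}
\int_{\Nk_n}z^2\,dt\le C\rho .
\end{equation}
If $e_n<0$, then \eqref{e:cons} gives $\rho\le H_m+z$. Integrating, we get $\rho|\Nk_n|\le C+C(\rho|\Nk_n|)^{1/2}$, which is impossible. So $e_n>0$, and \eqref{e:cons} gives
\[
\rho-H_m\le|\ga'|\le\sqrt{\rho^2+z^2}+H_m\le\rho+\frac{z^2}{2\rho}+H_m .
\]
By \eqref{e:z} and Lemma \ref{l:decay}, the length is $2\rho T_n+O(1)$.
\end{proof}

No length is hidden between a neck and the adjacent bubble or limit field. Indeed $|\ga'|\le C(|\xi|+T_n^{-1/2}+\ep^{1/2})$ by \eqref{e:cons}, so the length over $\{R\le r\le R_n\}$ is $o_R$ by the choice of $R_n$.

\subsection{Convergence to a chain}\label{s:chain}

\begin{proof}[Proof of Theorem \ref{t:neck}(2)]
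Let $W=W_n$ lie in the neck $I$, and put $\tau_0=\dist(\cdot,\p I)$, so that $\ep=e^{-\si(R_n+\tau_0)}$. By \eqref{e:speed} and Lemma \ref{l:decay},
\begin{equation}\label{e:master}
|\ga'|\le C\ep^{1/2}+C\sum_{j=1}^m\rho_je^{-\ka\rho_j\tau_j}+C\rho_{m+1}.
\end{equation}
We number the terms on the right by $j=0,\dots,m+1$. Let $\ell_k=(\rho_k\rho_{k+1})^{-1/2}$ for $0\le k\le m$. Define the \emph{level} of a point $t$ to be the least $k$ with $\tau_k(t)<\ell_k$, and $m+1$ if there is no such $k$.

\emph{Step 1. Only the $k$-th term matters at level $k$.} For $k\le m$ the points of level $k$ form a set of measure $O(\ell_k)$, and $\rho_{k+1}\ell_k\to0$. So on this set the terms with $j>k$ are $o(\rho_k)$ and have integral $o(1)$. In particular the points of level $0$ contribute $o(1)$ to the length. If $j<k\le m+1$, then at points of level $k$
\[
\rho_j\tau_j\ge\rho_j\tau_{k-1}\ge\rho_j\ell_{k-1}\ge(\rho_j/\rho_k)^{1/2}.
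\]
So the terms with $j<k$ are also $o(\rho_k)$ and have integral $o(1)$. Moreover, uniformly at level $k\ge1$,
\begin{equation}\label{e:negl}
\ep=o(\rho_k^2),\qquad \rho_j^2|P_j\ga|=o(\rho_k^2)\quad(1\le j<k).
\end{equation}

\emph{Step 2. The arcs.} Cut $W$ into maximal intervals of constant level. Pass to a subsequence in which, for each $k$, the distances between consecutive points of $S_k$, multiplied by $\rho_k$, converge in $[0,\infty]$. For $1\le k\le m$, cut the intervals of level $k$ further at the midpoints of those pairs for which the limit is infinite. The number of pieces is bounded, and we may assume that their order and levels do not depend on $n$.

For a piece of level $1\le k\le m$ there is $t_*\in S_k$ with $|t-t_*|\le\tau_k(t)+C/\rho_k$ on the piece. For a piece of level $m+1$, let $t_*$ be any of its points. Put $y_n(s)=\ga(t_*+s/\rho_k)$. By Step 1,
\[
|y_n'|\le Ce^{-\ka|s|}+\text{an error tending to $0$ in }L^1\cap L^\infty ;
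\]
for $k=m+1$ this uses that $\rho|W|$ is bounded. By \eqref{e:ode} and \eqref{e:negl}, uniformly on the piece,
\[
y_n''+\be_k^2y_n=\Ga_{y_n}(y_n',y_n')+\Ga_{y_n}(\be_ky_n,\be_ky_n)+o(1),\qquad P_{k-1}y_n=o(1).
\]
Along a subsequence, therefore, either the length of the piece tends to zero, or $y_n$ converges in $C^2_{\rm loc}$ to a nonconstant curve $y$ in $N_{k-1}$. In the second case the bound on $|y_n'|$ gives uniform convergence and convergence of lengths. The tangential part of the limit equation is $\nabla_sy'=\nabla U_{\be_k}(y)$. The value of $|y'|^2-|\be_ky|^2$ follows from \eqref{e:cons}. For $\eta\in\ft$, \eqref{e:Phi} gives $\ip{\ga',\eta\ga}=O(\ep)$, so $y'\perp\ft\,y$. Thus $y$ is an arc of level $k$, and $\ga|_W$ converges to the concatenation of these arcs.

\emph{Step 3. The junctions.} Suppose that an arc of level $k$ has a finite end, coming from an endpoint $t_n\notin\p W$ of its piece. The midpoint cuts and the points with $\tau_k=\ell_k$ go to $s=\pm\infty$. Hence $\tau_j(t_n)=\ell_j$ for some $j<k$. So there is $t_n'\in S_j$, at distance $\ell_j$ beyond $t_n$, such that all points between $t_n$ and $t_n'$ have level at most $j$.

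If $W$ ends at or before $t_n'$, all remaining arcs on this side have level at most $j$. Otherwise $t_n'\notin\p I$, so $j\ge1$ and $|P_j\ga(t_n')|\ge\de$, while $P_j\ga(t_n)\to0$. Then the length between $t_n$ and $t_n'$ does not tend to zero, and the next arc has level at most $j$. This is the rule of Definition \ref{d:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neck}(3)]
Divide the longest neck into $K_n\to\infty$ equal intervals of length $\gg1/\rho$. By Lemma \ref{l:decay} and \eqref{e:z}, one of them misses $S_m$ and has $\rho^{-1}\int z^2\le C/K_n$. Let $t_n$ be its midpoint. For bounded $s$, the points $t_n+s/\rho$ have level $m+1$. As in Step 2, $\ga(t_n+s/\rho)$ subconverges in $C^2_{\rm loc}(\R)$ to a curve $y$ in $N_m$ with
\[
\nabla_sy'=\nabla U_{\be_{m+1}}(y),\qquad |y'|^2-|\be_{m+1}y|^2=1,\qquad \int_\R|\be_{m+1}y|^2\,ds=0 .
\]
Hence $y$ is a unit speed geodesic in $N_{m+1}$.
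\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{c:vortex}]
Here $u_t+J(u)D_\theta u=0$, so $e_n=0$. Under \eqref{H}, Theorem \ref{t:energy} shows that no energy is lost. Under \eqref{F}, each neck converges to a chain by Theorem \ref{t:neck}. Applying $\Pi$ to the equation and using \eqref{e:w} gives $\ga'+J(\ga)\xi\ga=O(\ep)$. So an arc of level $k$ satisfies $y'=-J\be_ky=-\nabla\ip{\mu,\be_k}(y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:index}]
By Theorems \ref{t:energy} and \ref{t:neck}(1), it suffices to exclude $T_n^2e_n\to\infty$. In that case take $t_n$ and $y$ from the proof of Theorem \ref{t:neck}(3), and put $s=\rho(t-t_n)$ and $v=e^{-\theta\al}y'(s)$. For $\psi\in C_c^\infty(\R)$ consider the variation $X=\psi(s)J(u)v$. By equivariance,
\[
D_\theta X=\psi\big(dJ(u)(D_\theta u)\,v+J(u)(\xi+b)v\big).
\]
On the support of $X$, the quantities $\ld$, $\norm b$ and $\norm{w_t}$ are $o(\rho)$. So are $\norm{D_\theta u}$ and $\norm{\xi v}$, because $y$ lies in $E_m$ and $\be_{m+1}y\equiv0$. Hence $\norm{D_\theta X}=o(\rho)$. The field $Jy'$ is parallel along $y$. So the second variation of $\frac12\YMH(A_n,\cdot)$ in the direction $X$ equals
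\[
2\pi\rho\Big(\int_\R\big(\psi'^2-\mathcal K(y')\psi^2\big)\,ds+o(1)\Big),
\]
where $\mathcal K$ is the holomorphic sectional curvature. Since $\min\mathcal K>0$, the integral is negative for arbitrarily many functions $\psi$ with disjoint supports. This contradicts the bound on the index.
\end{proof}

\section{Realization of necks}\label{s:real}

\subsection{Proof of Theorem \ref{t:model}}

We begin with two observations. First, for a function $\ld(t)\ge0$, consider the following system in $M^g\times\fh\times\fh$:
\begin{equation}\label{e:sym}
\nabla_tx'=\nabla U_p(x)+\tfrac12\ld^2\nabla V(x),\qquad p'=\ld^2q,\qquad q'=x^*(px).
\end{equation}
The right-hand sides are tangent to this space, by invariance under $g$. Solutions exist for all $t$, since $M$ is compact and $(p,q)$ solves a linear system with locally bounded coefficients. The quantity
\[
\mathfrak m=x^*x'+[p,q]
\]
is conserved. Indeed, for $\eta\in\fh$, the invariance of $V$ gives $\ip{x',\eta x}'=\ip{px,p\eta x}$, while $\ip{[p,q]',\eta}=-\ip{px,[p,\eta]x}=-\ip{px,p\eta x}$. The system \eqref{e:model} is the case $\ld=0$, $\mathfrak m=0$.

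Second, suppose that two bounded curves $x,\ga$ in $\R^K$ satisfy \eqref{e:ode} with error $O(e^{-\si d})$ on an interval containing $0$, and that $|x'|,|\ga'|,|\xi|\le\omega$ there. Then $\Delta=\omega|x-\ga|+|x'-\ga'|$ satisfies $|\Delta'|\le C_1\omega\Delta+Ce^{-\si d}$, where $C_1$ does not depend on $\omega$. Fix $\omega$ with $C_1\omega\le\si/2$. Since $e^{-\si d}$ grows at rate $\si$ away from $t=0$, Gronwall's inequality gives
\begin{equation}\label{e:gronwall}
\Delta(0)\le Ce^{-\si T_n}\quad\Longrightarrow\quad\Delta(t)\le Ce^{-\si d(t)} .
\end{equation}

\begin{proof}[Proof of (1)]
The function $\mathfrak m$ is the moment map of the centralizer of $g$ acting on $T^*(M^g\times\fh)$, with positions $(x,p)$ and momenta $(x',q)$. By the slice theorem it is real analytic in suitable local coordinates. So {\L}ojasiewicz's inequality \cite{L} gives $\dist(\cdot,\mathfrak m^{-1}(0))\le C|\mathfrak m|^\ka$ on each compact set, for some $\ka>0$.

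By Lemma \ref{l:reduce}, at $t=0$ the point $(\ga,\xi;\ga',\Phi)$ is within $Ce^{-\si T_n}$ of a point of this cotangent bundle at which $|\mathfrak m|\le Ce^{-\si T_n}$. Its momenta are $O(T_n)$ and $\mathfrak m$ is linear in them, so we may apply the inequality after dividing them by $T_n$. After decreasing $\si$, we find a zero of $\mathfrak m$ within $Ce^{-\si T_n}$ of $(\ga,\xi;\ga',\Phi)(0)$.

Let $(\ga_n,\Phi_n)$ solve \eqref{e:model} with these initial data. Its speed tends to zero uniformly, by conservation of energy. By \eqref{e:gronwall} and \eqref{e:Phi}, $(\ga_n,\ga_n',\Phi_n)$ differs from $(\ga,\ga',\Phi)$ by $O(e^{-\si d})$ on $\{d\ge R\}$, for a large fixed $R$. Hence the sequence is admissible, and \eqref{e:shadow} follows from \eqref{e:w}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(\ga,\Phi)$ be admissible, with parameter $\xi$. Solve \eqref{e:sym} with $(x,x',p,q)=(\ga,\ga',\xi,\Phi)$ at $t=0$, and set
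\[
u=e^{-\theta\al}x(t),\qquad a=\al+\Ad(e^{-\theta\al})p(t),\qquad f=\Ad(e^{-\theta\al})q(t).
\]
Then $D_\theta u=e^{-\theta\al}px$ and $D_\theta f=\Ad(e^{-\theta\al})[p,q]$. So \eqref{e:sym} and $\mathfrak m=0$ are exactly \eqref{e:u} and \eqref{e:a}.

Admissibility gives $|\Phi|\le C(1+d)^{1/2}$. It also gives $\sup|\ga'|\to0$, because $|\ga'|^2-|\xi\ga|^2$ is a constant with bounded integral. Moving away from $t=0$, as long as $|q-\Phi|\le1$ and $|x'|\le\omega$ we have $|p-\xi|\le Ce^{-\si d}$ by \eqref{F}. Then \eqref{e:gronwall} gives $\Delta\le Ce^{-\si d}$, and integration gives $|q-\Phi|\le Ce^{-\si d}$. For a large fixed $R$, these estimates improve the two assumptions on $\{d\ge R\}$, so they hold on all of this set. On $\{d\le R\}$ the solution remains bounded. Hence the energy is bounded, no bubbles form, and \eqref{e:shadow} holds.
\end{proof}

\subsection{Examples}

We take $\ld_n$ independent of $\theta$, and assume \eqref{F} except in Example \ref{x:hyp}.

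\begin{ex}[One scale]
Suppose that $l=0$, that $T_n\xi_n\to\zeta\in\ft$, and that $T_n^2e_n$ is bounded. This is the range of \cite[Theorem 6.9]{S}. The neck is then a curve $y:[-1,1]\to M^g$ with $\nabla_sy'=\nabla U_\zeta(y)$. \emph{Such a curve occurs if and only if it is perpendicular to the orbits of the common centralizer of $g$ and $\zeta$.}

Indeed, $\Phi$ is bounded by \eqref{e:Phi}. If $\eta\in\fh$ commutes with $\zeta$, then $\ip{\ga',\eta\ga}=\ip{\Phi,[\xi,\eta]}+O(\ep)=o(1/T_n)+O(\ep)$, so $y'\perp\eta y$. Conversely, perpendicularity gives $y^*y'(0)=-[\zeta,\Phi(0)]$ for some $\Phi(0)\in\fh$. Solve $\Phi'=y^*(\zeta y)$ with this initial value. Then $(y,\Phi)(t/T_n)$ is admissible, with $\xi=\zeta/T_n$.
\end{ex}

In the remaining examples $S^1$ rotates $S^2$ about the vertical axis, $\al=0$ and $c=0$. We move along the great circle $(\sin\vartheta,0,\cos\vartheta)$, which is perpendicular to the orbits and on which $V=\cos^2\vartheta$.

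\begin{ex}[Many scales]\label{x:levels}
Let $G=(S^1)^m$, $M=(S^2)^m$ and $\xi=(\rho_1,\dots,\rho_m)$, where $1\gg\rho_1\gg\dots\gg\rho_m\gg1/T_n$. Fix an integer $L\ge1$. In the $k$-th factor solve $\vartheta'=(\rho_k^2\sin^2\vartheta+v_k^2)^{1/2}$ with $\vartheta(-T_n)=0$, where $v_k>0$ is determined by $\vartheta(T_n)=L\pi$, that is, by
\[
2T_n=L\int_0^\pi(\rho_k^2\sin^2\vartheta+v_k^2)^{-1/2}\,d\vartheta .
\]
This gives $v_k\le\rho_ke^{-\ka\rho_kT_n}$, so $T_nv_k\to0$. The $k$-th component of $\Phi$, started from $0$, increases by $\int\rho_k\sin^2\vartheta\,dt\le2L$. The energy is at most $2\int\vartheta'^2\,dt=o(1)$. So the sequence is admissible.

The resulting YMH fields have $T_n^2e_n=2\pi T_n^2\sum v_k^2\to0$. Only arcs of level $k$ move the $k$-th factor, and each moves it by at most $\pi$. Hence the chain has at least $L$ arcs of each level $1,\dots,m$, where $m=\rank G$. Its length is at least $L\pi$, although the formula for harmonic maps gives zero. For $m=1$ the chain runs alternately down and up the sphere, unlike the monotone chains of \cite{MT}.
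\end{ex}

\begin{ex}[The ends of the collar are needed]\label{x:local}
In \eqref{e:sym} take $\vartheta\equiv\pi/2$, $p(0)=T_n^{-1/2}$ and $q(0)=0$, so that $p'=\ld^2q$ and $q'=p$. On $|t|\le T_n/2$ the function $p$ is constant up to an exponentially small error. There the YMH energy is bounded and does not concentrate, but $\int|(a-\al)u|^2\to2\pi$. The curvature grows like $tT_n^{-1/2}$, so the energy on the whole collar is unbounded.
\end{ex}

\begin{ex}[Hyperbolic collars]\label{x:hyp}
On a hyperbolic collar take $a=0$ and $\vartheta=\vartheta(s)$, where $s$ is the signed distance from the core geodesic. The field equations reduce to
\[
\vartheta_{ss}+\tanh(s)\,\vartheta_s=\tfrac12V'(\vartheta),
\]
which does not depend on $n$. Take $\vartheta(0)=\pi/4$ and $\vartheta_s(0)=0$. The quantity $\vartheta_s^2-V$ is nonincreasing in $|s|$ and the area is bounded, so the energy is bounded. Here $e_n=0$ and $\xi_n=0$, so the only chains are points. Yet $\vartheta$ is not constant on the neck. Thus \eqref{F} cannot be weakened to \eqref{H} in Theorem \ref{t:neck}(2).
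\end{ex}

\end{document}
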